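\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,times}

\newcommand{\C}{\mathcal{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\FO}{{\rm FO}}
\newcommand{\ESO}{{\rm ESO}}
\newcommand{\dep}{{=}}
\newcommand{\dd}{\dep(\ldots)}
\newcommand{\bc}{\bot_{\rm c}}
\newcommand{\ind}{\mathrel{\bot}}
\newcommand{\E}[1]{\ESO_f({#1}\forall)}
\newcommand{\F}[2]{\FO({#1})({#2}\forall)}
\newcommand{\NT}{{\rm NTIME}_{\rm RAM}}
\newcommand{\zero}{\mathsf{0}}
\newcommand{\one}{\mathsf{1}}
\newcommand{\Z}{\mathbb{Z}}

\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[equation]{Definition}

\begin{document}
\title{Exact hierarchies in independence and dependence logic}
\author{Claude}
\date{Autonomous unpublished manuscript}
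\maketitle

\begin{abstract}
We determine the expressive power of independence logic with $k$ universal quantifiers. Under the strict semantics this fragment captures $\NT(n^k)$ for every $k\ge1$, even if only pure independence atoms are allowed. This solves a problem of Hannula and Kontinen. The same characterization holds for dependence logic if and only if $k\ge2$, and it fails for exclusion logic for every $k$. We also find the least width of atoms for which these characterizations hold.
\end{abstract}

\section{Introduction}

This article concerns the number of universal quantifiers needed to define a property in logics with team semantics. Each of these logics adds one kind of atom to first-order logic. In dependence logic \cite{V} the atom $\dep(\vec x,y)$ says that $y$ is a function of $\vec x$. In independence logic $\FO(\bc)$ \cite{GV} the atom $\vec y\ind_{\vec x}\vec z$ says that, once $\vec x$ is fixed, each value of $\vec y$ occurs together with each value of $\vec z$. Its sublogic $\FO(\bot)$ has only the pure atoms, in which $\vec x$ is empty. Inclusion and exclusion logic \cite{G} compare two sets of values by the atoms $\vec x\subseteq\vec y$ and $\vec x\mid\vec y$. For a set $\C$ of kinds of atoms, $\F{\C}{k}$ consists of the sentences with at most $k$ universal quantifiers. We show that, under the strict semantics and over finite structures,
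\[
\F{\bot}{k}=\F{\bc}{k}=\NT(n^k)\qquad\text{for all }k\ge1,
\]
and we decide the corresponding question for every combination of the atoms above.

The natural measure for these fragments is the class $\E{k}$ of existential second-order sentences in Skolem normal form with $k$ universal quantifiers. Grandjean and Olive \cite{GO} proved that it captures $\NT(n^k)$. The following comparisons are known.
\begin{itemize}
\item Durand and Kontinen \cite{DK} proved
\[\F{\dd}{k}\le\E{k}\le\F{\dd}{2k}.\]
\item Under the lax semantics the hierarchies for independence and inclusion atoms collapse. Galliani, Hannula and Kontinen \cite{GHK} showed that $\F{\bot}{2}$ and $\F{\bot,\subseteq}{1}$ both equal $\ESO$, and Hannula \cite{H} that $\F{\subseteq}{1}=\FO(\subseteq)$.
\item Without a bound on the quantifiers, exclusion logic is equivalent to dependence logic \cite{G}. R\"onnholm \cite{R} characterized its arity fragments, and gave lower bounds for the arity fragments of inclusion logic with strict semantics.
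\end{itemize}

The work closest to ours is that of Hannula and Kontinen \cite{HK}. For the strict semantics they obtained
\begin{enumerate}[(i)]
\item $\F{\subseteq}{k}=\E{k}$,
\item $\F{\bc}{k}\le\E{(k+1)}$ and $\E{k}\le\F{\bc}{2k}$.
\end{enumerate}
They deduced that level $k$ of independence logic is weaker than level $2k+4$, and left the exact strength of $\F{\bc}{k}$ as an open problem. We prove the following. The first four items refer to finite structures, and the first five to the strict semantics.
\begin{enumerate}
\item $\F{\bot}{k}=\F{\bc}{k}=\E{k}$ for all $k\ge1$ (Theorem \ref{pure}).
\item $\F{\dd}{k}=\E{k}$ if and only if $k\ge2$. On ordered structures equality holds for $k=1$ as well (Theorems \ref{depthm} and \ref{even}).
\item $\F{\,\mid\,}{k}<\E{k}\le\F{\,\mid\,}{(k+1)}$ for all $k\ge1$ (Theorem \ref{narrowthm} and Proposition \ref{exc}).
\item To capture $\E{k}$ with $k$ universal quantifiers, dependence and conditional independence atoms need exactly $k+1$ variables, and pure independence atoms exactly $k+2$. The arity $k+1$ of the inclusion atoms used in \cite{HK} is also optimal (Theorem \ref{narrowthm}).
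\item For $k\ge2$ the equalities in 1 and 2 remain true when infinite structures are admitted. For $k=1$ the equality with $\E{1}$ then fails (Theorem \ref{infinite}).
\item Under the lax semantics, $\F{\bot}{1}=\ESO$ (Theorem \ref{lax}).
\end{enumerate}
In particular, under the strict semantics the hierarchies of independence and dependence logic are strict at every level, over every vocabulary.

The translation of \cite{DK}, on which the second bound in (ii) rests, spends $k$ additional universal quantifiers on evaluating a quantified function at a computed argument. We avoid them by dividing the team into two parts. The assignments in one part display the graph of the function, those in the other display queries to it, and both use the same variables. A colouring with three colours ensures that each query meets the relevant point of the graph in one of boundedly many such divisions.

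Section 2 fixes the definitions, and Section 3 provides two normal forms. The characterizations are proved in Section 4 and the matching inexpressibility results in Section 5. Section 6 treats infinite structures and the lax semantics.

\section{Preliminaries}

\subsection{Team Semantics}

Vocabularies are finite and may contain function and constant symbols. A structure $\M$ has a universe $M$ with at least two elements. Before Section 6 all structures are finite, and $n=|M|$. Formulas are in negation normal form. Inside quantifier-free first-order formulas we use $\to$, $\leftrightarrow$ and equations between tuples as abbreviations.

A \emph{team} $X$ is a set of assignments into $M$ with a common finite domain. We put $X(\vec v)=\{s(\vec v):s\in X\}$.

\begin{defi}[Strict semantics]
The relation $\M\models_X\phi$ is given by the following clauses.
\begin{itemize}
\item A first-order literal holds in $X$ if every $s\in X$ satisfies it.
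\item $\psi\wedge\theta$ holds in $X$ if both conjuncts do.
\item $\psi\vee\theta$ holds in $X$ if $X$ is the disjoint union of a team satisfying $\psi$ and a team satisfying $\theta$.
\item $\exists v\psi$ holds in $X$ if $\psi$ holds in $\{s[F(s)/v]:s\in X\}$ for some $F\colon X\to M$.
\item $\forall v\psi$ holds in $X$ if $\psi$ holds in $X[M/v]=\{s[a/v]:s\in X,\ a\in M\}$.
\end{itemize}
A sentence is true in $\M$ if it holds in the team $\{\emptyset\}$.
\end{defi}

The \emph{lax} semantics lets the two teams for a disjunction overlap, and lets $\exists v$ give each assignment a nonempty set of values. It is used only in Section 6.2. Under both semantics first-order formulas are \emph{flat}: they hold in a team exactly when they hold under each of its assignments.

\subsection{Dependencies in Team Semantics}

\begin{defi}
The \emph{dependency atoms} take variables as arguments and are interpreted as follows.
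\begin{itemize}
\item $\dep(\vec x,y)$ holds in $X$ if any two members of $X$ that agree on $\vec x$ agree on $y$.
\item $\vec y\ind_{\vec x}\vec z$ holds in $X$ if, whenever $s,s'\in X$ agree on $\vec x$, the tuple $s(\vec x\vec y)s'(\vec z)$ belongs to $X(\vec x\vec y\vec z)$. For empty $\vec x$ the atom is \emph{pure} and is written $\vec y\ind\vec z$.
\item $\vec x\subseteq\vec y$ holds in $X$ if $X(\vec x)\subseteq X(\vec y)$.
\item $\vec x\mid\vec y$ holds in $X$ if $X(\vec x)\cap X(\vec y)=\emptyset$.
\end{itemize}
In the last two cases $|\vec x|=|\vec y|$, and this number is the \emph{width} of the atom. The width of a dependence or independence atom is the number of distinct variables in it.
\end{defi}

The truth of an atom depends only on the restriction of the team to the variables of the atom. Note also that $\dep(\vec x,y)$ is equivalent to $y\ind_{\vec x}y$, which has the same width.

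Throughout, $k\ge1$ and $\C\subseteq\{\dd,\bot,\bc,\subseteq,\mid\,\}$. As in \cite{HK}, the sentences of $\F{\C}{k}$ use only the dependency atoms named in $\C$, quantify no variable twice, and contain at most $k$ universal quantifiers.

\subsection{Expressive power and complexity}

We write $\mathcal L\le\mathcal L'$ if, over every vocabulary, each sentence of $\mathcal L$ has an equivalent in $\mathcal L'$. The relations $=$ and $<$ are derived from $\le$. The class $\E{k}$ consists of the sentences
\[
\exists f_1\ldots\exists f_m\forall x_1\ldots\forall x_r\,\psi
\]
with $r\le k$ and $\psi$ quantifier-free. The function symbols $f_i$ may have any arity, including $0$. If their arities are at most $k$, the sentence is in $\ESO_f(k\text{-ary},k\forall)$.

A class of structures is in $\NT(n^k)$ if a nondeterministic RAM with direct access to the input structure recognizes it in $O(n^k)$ steps of unit cost, using integers of magnitude $O(n^k)$. We need two known results. In the form given here they are Theorem 2.18 and Corollary 2.21 of \cite{DK}.

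\begin{thm}[\cite{GO}]\label{GOthm}
Over the finite structures of any vocabulary,
\[\ESO_f(k\text{\rm-ary},k\forall)=\E{k}=\NT(n^k).\]
\end{thm}

\begin{thm}[\cite{C,DK}]\label{cook}
Over the finite structures of any fixed vocabulary, $\E{k}<\E{(k+1)}$.
\end{thm}

\section{Two normal forms}

\subsection{Tables}

The prenex normal form of \cite{HK} adds dependence atoms and increases widths. Since we need to control both, we normalize the evaluation of a sentence instead. The tables below are deterministic strategies in the usual semantic game.

Let $\phi\in\F{\C}{k}$. Choose distinct variables $x_1,\ldots,x_k$ that include all the universally quantified variables of $\phi$ and none of the existentially quantified ones. By a subformula we mean an occurrence of one. For a subformula $\psi$, let $V(\psi)$ be the set of variables quantified above $\psi$, and let $U(\psi)=\{i:x_i\in V(\psi)\}$. The \emph{choice points} of $\phi$ are its subformulas of the forms $\exists y\psi$ and $\psi_0\vee\psi_1$.

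\begin{defi}
A \emph{table} $T$ for $\phi$ over $\M$ has an entry $T(\vec a,\delta)$ for each \emph{row} $\vec a\in M^k$ and each choice point $\delta$. The entry is an element of $M$ if $\delta$ is existential, and one of the two disjuncts if $\delta$ is a disjunction. We require that
\begin{equation}\label{unif}
T(\vec a,\delta)=T(\vec b,\delta)\quad\text{whenever }a_i=b_i\text{ for all }i\in U(\delta).
\end{equation}
The assignment $s_{\vec a}$ maps $x_i$ to $a_i$, and each existentially quantified variable to its entry in row $\vec a$. Row $\vec a$ \emph{reaches} $\psi$ if, at every disjunction above $\psi$, its entry is the disjunct containing $\psi$. Put
\[
X_\psi=\{s_{\vec a}\upharpoonright V(\psi):\vec a\text{ reaches }\psi\}.
\]
The table is \emph{winning} if $\M\models_{X_\alpha}\alpha$ for every literal and every dependency atom $\alpha$ of $\phi$.
\end{defi}

\begin{lem}\label{table}
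$\M\models\phi$ if and only if $\phi$ has a winning table over $\M$.
\end{lem}

\begin{proof}
If $\delta$ is above $\psi$, then $U(\delta)\subseteq U(\psi)$. So, by \eqref{unif}, the coordinates $a_i$ with $i\in U(\psi)$ determine both $s_{\vec a}\upharpoonright V(\psi)$ and whether $\vec a$ reaches $\psi$. Conversely, $s_{\vec a}\upharpoonright V(\psi)$ determines these coordinates.

Suppose that $T$ is winning. At a choice point $\delta$ the entry is a function of $s_{\vec a}\upharpoonright V(\delta)$. It therefore defines a function $X_\delta\to M$ or a partition of $X_\delta$, and this produces the teams of the immediate subformulas of $\delta$. If $\psi=\forall x_i\psi_0$, then $i\notin U(\psi)$, and hence $X_{\psi_0}=X_\psi[M/x_i]$. A conjunction has the same team as its conjuncts. By induction $\M\models_{X_\psi}\psi$ for all $\psi$, and $X_\phi=\{\emptyset\}$.

Suppose that $\M\models\phi$, and fix the functions and partitions that witness this. Fill in the entries from the root of $\phi$ downwards. If $\vec a$ reaches $\delta$, use the value or the disjunct that the witness assigns to $s_{\vec a}\upharpoonright V(\delta)$. Otherwise use a fixed default. Inductively, the first paragraph shows that \eqref{unif} holds and that $X_\psi$ is the team at $\psi$ in the given evaluation. Thus the table is winning.
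\end{proof}

\subsection{Lookups}

Fix $\vec x=(x_1,\ldots,x_k)$. Following \cite{GHK}, call a team \emph{$\vec x$-universal} if for each $\vec a\in M^k$ it has exactly one assignment mapping $\vec x$ to $\vec a$. We refer to this assignment as row $\vec a$, and write $v(\vec a)$ for its value at a variable $v$. A sentence
\[
\exists\vec c\,\forall\vec x\,\exists\vec y\,\chi
\]
is true exactly when $\chi$ holds in some $\vec x$-universal team with domain $\vec c\vec x\vec y$ in which the variables $\vec c$ are constant. We call these variables \emph{parameters}. From now on, parameters are understood to be constant in every $\vec x$-universal team.

A \emph{lookup} is an atom $\vec uv\subseteq\vec xw$. In an $\vec x$-universal team it says that
\[
v(\vec a)=w(\vec u(\vec a))\quad\text{for all }\vec a\in M^k.
\]
The next lemma is the translation into inclusion logic from \cite{HK}, with parameters made explicit.

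\begin{lem}[\cite{HK}]\label{nf}
Every sentence of $\E{k}$ is equivalent to a sentence
\begin{equation}\label{nfeq}
\exists\vec c\,\forall\vec x\,\exists\vec y\,\Big(\theta\wedge\bigwedge_{j=1}^m\vec u_jv_j\subseteq\vec xw_j\Big),
\end{equation}
where $\theta$ is quantifier-free and first-order.
\end{lem}

\begin{proof}
By Theorem \ref{GOthm} we may start from $\exists\vec f\,\forall\vec x\,\psi$ with all quantified functions of arity at most $k$. Turn those of arity $0$ into parameters. Make the others exactly $k$-ary by repeating their last argument, and take a variable $w_f$ for each of them.

Take also a variable $y_t$ for each term $t$ occurring in $\psi$, where $y_t$ is $t$ itself if $t$ is a variable. If $t=f(t_1,\ldots,t_k)$ with $f$ quantified, include the lookup $y_{t_1}\ldots y_{t_k}y_t\subseteq\vec xw_f$. If $t=g(t_1,\ldots,t_r)$ with $g$ in the vocabulary, include $y_t=g(y_{t_1},\ldots,y_{t_r})$ in $\theta$. By induction on terms, these conditions say precisely that each $y_t(\vec a)$ is the value of $t$ at $\vec a$ when each $f$ is interpreted as $\vec b\mapsto w_f(\vec b)$. Finally include in $\theta$ the formula $\psi$ with each maximal term $t$ replaced by $y_t$.
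\end{proof}

\begin{defi}
Let $\gamma$ be a conjunction of dependency atoms and quantifier-free first-order formulas. Suppose that it uses the variables of a lookup together with new variables, some of which are designated as parameters. Then $\gamma$ \emph{simulates} the lookup if the following holds: an $\vec x$-universal team satisfies the lookup if and only if it can be extended by the new variables to an $\vec x$-universal team satisfying $\gamma$.
\end{defi}

In \eqref{nfeq} we may replace each lookup by a conjunction that simulates it. We use disjoint sets of new variables for different lookups, and add them to $\vec c$ and $\vec y$. The result is an equivalent sentence with the same $k$ universal quantifiers.

\section{Characterizing $\E{k}$}

\subsection{An upper bound for all atoms}

\begin{prop}\label{upper}
$\F{\C}{k}\le\E{k}$ for every $\C$.
\end{prop}

\begin{proof}
By Theorem \ref{GOthm} and Lemma \ref{table}, it suffices to guess a table and to check in time $O(n^k)$ that it is winning. There are $n^k$ rows, each with a bounded number of entries. In constant time per row we find the subformulas that it reaches and test the literals among them.

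A list of $O(n^k)$ tuples of fixed length over $\{0,\ldots,n-1\}$ can be sorted lexicographically, and its repetitions removed, in time $O(n^k)$ by radix sort. Condition \eqref{unif} and the dependence atoms are functional dependencies between columns, so they are tested by sorting and comparing neighbours. For an inclusion or exclusion atom we sort the values of the two sides together, with a last coordinate recording the side, and again compare neighbours.

For $\alpha=\vec y\ind_{\vec u}\vec z$, sort $X_\alpha(\vec u\vec y\vec z)$. The list splits into blocks on which $\vec u\vec y$ is constant. The atom holds if and only if any two consecutive blocks with the same value of $\vec u$ carry the same list of values of $\vec z$. Each block takes part in at most two such comparisons, so their total cost is $O(n^k)$.
\end{proof}

\subsection{Capturing $\NT(n^k)$ with $\F{\bot}{k}$}

Each simulation below has two new parameters $\zero,\one$ and the conjunct $\zero\ne\one$, which we do not display.

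If $e$ takes exactly two values, then $e\ind\vec p$ says that the two resulting parts of the team have the same set of values of $\vec p$. Galliani \cite{G} used this principle to define inclusion from independence, with the help of additional universal quantifiers. For lookups none are needed.

\begin{lem}\label{puresim}
Every lookup is simulated by a conjunction whose dependency atoms are three pure independence atoms of width $k+2$.
\end{lem}

\begin{proof}
Let the lookup be $\vec uv\subseteq\vec xw$. For $i=1,2,3$ take new parameters $\vec d_i,d'_i$ and new variables $e_i,\vec p_i,q_i$, where $|\vec d_i|=|\vec p_i|=k$. Let $\gamma$ be the conjunction of
\begin{gather}
e_i\ind\vec p_iq_i,\label{g1}\\
\vec x=\vec d_i\to(w=d'_i\wedge e_i=\one),\label{g2}\\
(e_i=\zero\wedge\vec p_iq_i=\vec uv)\vee\big(e_i=\one\wedge(\vec p_iq_i=\vec xw\vee\vec p_iq_i=\vec d_id'_i)\big)\label{g3}
\end{gather}
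for $i=1,2,3$, and of
\begin{equation}\label{g4}
\vec uv=\vec xw\ \vee\ e_1=\zero\ \vee\ e_2=\zero\ \vee\ e_3=\zero.
\end{equation}

Assume that an $\vec x$-universal team satisfies $\gamma$. By \eqref{g2}, $w(\vec d_i)=d'_i$, and some row has $e_i=\one$. By \eqref{g3}, every row $\vec b$ with $e_i(\vec b)=\one$ then satisfies $q_i(\vec b)=w(\vec p_i(\vec b))$. If $e_i(\vec a)=\zero$, then \eqref{g1} and \eqref{g3} give such a row $\vec b$ in which $\vec p_iq_i$ has the value $\vec u(\vec a)v(\vec a)$. Hence $v(\vec a)=w(\vec u(\vec a))$. If no $e_i(\vec a)$ is $\zero$, the same equation follows from \eqref{g4}. So the lookup holds.

Conversely, assume that the lookup holds. Consider the graph on $M^k$ with an edge $\{\vec a,\vec u(\vec a)\}$ for each $\vec a\ne\vec u(\vec a)$. Each nonempty finite subgraph has at most as many edges as vertices, and so has a vertex of degree at most two. Hence the graph has a proper colouring with colours $1,2,3$. Let $A_i$ be the set of $\vec a$ of colour $i$ with $\vec u(\vec a)\ne\vec a$, and let $B_i=\{\vec u(\vec a):\vec a\in A_i\}$. These two sets are disjoint.

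Choose $\vec d_i\in B_i$, or choose $\vec d_i$ arbitrarily if $A_i=\emptyset$, and put $d'_i=w(\vec d_i)$. Let $e_i$ be $\zero$ on $A_i$ and $\one$ elsewhere. Let $\vec p_iq_i$ equal $\vec uv$ on $A_i$, $\vec xw$ on $B_i$, and $\vec d_id'_i$ on all other rows. Then \eqref{g2}--\eqref{g4} hold. If $A_i=\emptyset$, then $e_i$ is constant. Otherwise each of the two values of $e_i$ occurs with exactly the values $(\vec b,w(\vec b))$, $\vec b\in B_i$, of $\vec p_iq_i$. In both cases \eqref{g1} holds.
\end{proof}

Proposition \ref{upper} and Lemmas \ref{nf} and \ref{puresim} answer the question of \cite{HK}.

\begin{thm}\label{pure}
For every $k\ge1$,
\[\F{\bot}{k}=\F{\bc}{k}=\E{k}=\NT(n^k).\]
Pure independence atoms of width $k+2$ suffice.
\end{thm}

\subsection{Capturing $\NT(n^k)$ with $\F{\dd}{k}$}

A dependence atom can compare a query with a displayed point of the graph, but it cannot force that point to be displayed. We therefore make each query from two rows that are known to have different colours.

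The \emph{colours} are now the three pairs $\zero\zero,\zero\one,\one\zero$. A pair $\vec e$ of new variables holds the colour of a row. All conjunctions in this subsection tacitly include the first-order statement that $\vec e$ is a colour. Let $\vec t$ be a $k$-tuple of new variables.

\begin{defi}
A \emph{shift formula} is a conjunction $\sigma$ of dependency atoms and quantifier-free first-order formulas, in $\vec x$ and new variables and parameters, with the following properties.
\begin{enumerate}[(S1)]
\item In every $\vec x$-universal team satisfying $\sigma$, we have $\vec e(\vec t(\vec a))\ne\vec e(\vec a)$ for all $\vec a$.
\item Over every structure, $\sigma$ holds in some $\vec x$-universal team in which $\vec a\mapsto\vec t(\vec a)$ is a permutation of $M^k$.
\end{enumerate}
\end{defi}

\begin{lem}\label{relay}
Let $\sigma$ be a shift formula. Every lookup is simulated by a conjunction of $\sigma$, dependence atoms of width $k+1$, and quantifier-free first-order formulas.
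\end{lem}

\begin{proof}
For any lookup $\vec uv\subseteq\vec xw$, let $W(\vec u,v,w)$ be the conjunction, over the three colours $\kappa$, of
\[
\dep(\vec p_\kappa,q_\kappa)\wedge(\vec e=\kappa\to\vec p_\kappa q_\kappa=\vec xw)\wedge(\vec e\ne\kappa\to\vec p_\kappa q_\kappa=\vec uv).
\]
The variables $\vec p_\kappa,q_\kappa$ are new in each use of $W$. This formula has two properties.
\begin{enumerate}[(a)]
\item If the lookup holds, then $W$ can be satisfied, however the rows are coloured. Indeed, the prescribed values obey $q_\kappa(\vec a)=w(\vec p_\kappa(\vec a))$ in every row.
\item If $W$ holds, and $\vec a$ and $\vec b=\vec u(\vec a)$ have different colours, then $v(\vec a)=w(\vec b)$. Indeed, for $\kappa=\vec e(\vec b)$ both rows give $\vec p_\kappa$ the value $\vec b$, and they give $q_\kappa$ the values $v(\vec a)$ and $w(\vec b)$.
\end{enumerate}
Now take new variables $\vec u',v'$. We claim that
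\[
\sigma\wedge\bigwedge_{j=1}^kW(\vec t,u_j,u'_j)\wedge W(\vec t,v,v')\wedge W(\vec u,v,w)\wedge W(\vec u',v',w)
\]
simulates $\vec uv\subseteq\vec xw$.

Assume that this conjunction holds. Fix $\vec a$, and put $\vec a'=\vec t(\vec a)$ and $\vec b=\vec u(\vec a)$. The rows $\vec a$ and $\vec a'$ have different colours by (S1). So (b) gives $\vec u'(\vec a')=\vec b$ and $v'(\vec a')=v(\vec a)$. At least one of $\vec a,\vec a'$ differs in colour from $\vec b$. Applying (b) to the corresponding one of the last two conjuncts, we get $v(\vec a)=w(\vec b)$.

Conversely, assume that the lookup holds. Satisfy $\sigma$ as in (S2), and define $\vec u',v'$ by $\vec u'(\vec t(\vec a))=\vec u(\vec a)$ and $v'(\vec t(\vec a))=v(\vec a)$. Then the lookup underlying each occurrence of $W$ is true, and (a) applies.
\end{proof}

\begin{lem}\label{shift}
There is a shift formula that uses
\begin{enumerate}
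\item only dependence atoms of width $2$, if $k\ge2$;
\item only one exclusion atom, for every $k$;
\item only pure independence atoms of width $2$, if $k=1$;
\item no dependency atoms, if $k=1$ and only structures with a given linear order are considered.
\end{enumerate}
\end{lem}

\begin{proof}
Identify $M$ with $\{0,\ldots,n-1\}$, respecting the order if there is one, and let $m=\lfloor n/2\rfloor$. Let $\lambda$ give the three colours to the intervals $[0,m)$, $[m,2m)$ and $[2m,n)$, and let $\pi(a)=(a+m)\bmod n$. Each interval has at most $m$ elements and $|\pi(a)-a|\ge m$, so $\lambda(\pi(a))\ne\lambda(a)$. In all four cases (S2) is witnessed by
\[
\vec e(\vec a)=\lambda(a_1),\qquad\vec t(\vec a)=(\pi(a_1),a_2,\ldots,a_k).
\]

1. With a new pair $\vec e\,'$, take the conjunction of $\dep(x_1,t_1)$ and
\[
\bigwedge_{j=1,2}\big(\dep(x_1,e_j)\wedge\dep(x_2,e'_j)\big)\wedge(x_1=x_2\to\vec e=\vec e\,')\wedge(x_2=t_1\to\vec e\ne\vec e\,').
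\]
If this holds, then $t_1(\vec a)=\rho(a_1)$, $\vec e(\vec a)=\mu(a_1)$ and $\vec e\,'(\vec a)=\mu'(a_2)$ for some functions $\rho,\mu,\mu'$. The rows with $a_2=a_1$ show that $\mu=\mu'$. The rows with $a_2=\rho(a_1)$ show that $\mu(\rho(a_1))\ne\mu(a_1)$. This is (S1). For (S2) put $\vec e\,'(\vec a)=\lambda(a_2)$.

2. The atom $\vec t\vec e\mid\vec x\vec e$ states exactly the condition in (S1).

3. For each colour $\kappa$ take a parameter $d_\kappa$, variables $g_\kappa,z_\kappa$, and the conjuncts
\begin{gather*}
g_\kappa\ind z_\kappa,\qquad x=d_\kappa\to\vec e\ne\kappa,\qquad\vec e=\kappa\to(g_\kappa=\zero\wedge z_\kappa=t),\\
\vec e\ne\kappa\to\big(g_\kappa=\one\wedge(z_\kappa=x\vee z_\kappa=d_\kappa)\big).
\end{gather*}
If they hold, then some row has $g_\kappa=\one$, and in each such row the value of $z_\kappa$ is an element whose colour is not $\kappa$. By the independence atom, $t(a)$ is one of these values whenever $a$ has colour $\kappa$. This is (S1).

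For (S2) let $A=\lambda^{-1}(\kappa)$. Choose $d_\kappa\in\pi(A)$, or arbitrarily if $A$ is empty. Put $z_\kappa=x$ on $\pi(A)$ and $z_\kappa=d_\kappa$ outside $A\cup\pi(A)$. Then either $g_\kappa$ is constant, or each of its values occurs with exactly the values in $\pi(A)$ of $z_\kappa$.

4. Take parameters $d,d'$. Give an element $a$ the first colour if $a\le d$, the second if $d<a\le d'$, and the third otherwise. A quantifier-free formula says that $\vec e$ is the colour given to $x$ and is not the colour given to $t$. This ensures (S1). For (S2) put $d=m-1$ and $d'=2m-1$.
\end{proof}

Combining Proposition \ref{upper} with Lemmas \ref{nf}, \ref{relay} and \ref{shift}, and writing dependence atoms as independence atoms in item 3, we obtain the following.

\begin{thm}\label{depthm}\leavevmode
\begin{enumerate}
\item $\F{\dd}{k}=\E{k}$ for every $k\ge2$, and atoms of width at most $k+1$ suffice.
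\item $\F{\dd,\mid\,}{1}=\E{1}$.
\item For every $k\ge1$, atoms of width at most $k+1$ suffice for $\F{\bc}{k}=\E{k}$.
\item On ordered structures, $\F{\dd}{1}=\E{1}$.
\end{enumerate}
\end{thm}

With exclusion atoms alone, one more quantifier is enough. The proof adapts the definition of dependence from exclusion in \cite{G}.

\begin{prop}\label{exc}
$\E{k}\le\F{\,\mid\,}{(k+1)}$.
\end{prop}

\begin{proof}
Replace \eqref{nfeq} by
\[
\exists\vec c\,\forall\vec x\,\exists\vec y\,\forall z\,\exists z_1\ldots\exists z_m\Big(\theta\wedge\bigwedge_{j=1}^m\big((\vec u_jv_j\mid\vec xz_j)\wedge(z=w_j\vee z_j=z)\big)\Big).
\]
The disjunction forces every tuple $(\vec b,d)$ with $d\ne w_j(\vec b)$ to be a value of $\vec xz_j$. So the exclusion atom implies the $j$th lookup. Conversely, $z_j$ can be chosen so that $\vec xz_j$ has no other values, and then the lookup implies the exclusion atom.
\end{proof}

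\section{Optimality of the characterizations}

\subsection{Dependence logic with one universal quantifier}

Even cardinality is defined in $\E{1}$ by $\exists f\forall x(f(x)\ne x\wedge f(f(x))=x)$.

\begin{thm}\label{even}
Over any vocabulary, even cardinality is not definable in $\F{\dd}{1}$.
\end{thm}

\begin{proof}
Let $\M_n$ have universe $\{0,\ldots,n-1\}$, with all relations empty and all functions and constants equal to $0$. Let $\phi\in\F{\dd}{1}$ have $m$ variables, counting $x=x_1$. We show that if $n$ is large and $\M_n\models\phi$, then $\M_{n+l}\models\phi$ for all $l\ge m$.

Fix a winning table over $\M_n$. The \emph{type} of a row consists of its entries at the disjunctions, together with the equalities that hold among $0$ and the values of the variables. The type determines which subformulas the row reaches and which literals it satisfies. The number of types is bounded independently of $n$. So for large $n$ there are rows $a\ne b$ of the same type.

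Let $J$ be the set of variables on which $s_a$ and $s_b$ agree. Because the types are equal, a variable outside $J$ has under $s_a$ neither the value $0$ nor the value of a variable in $J$. Partition the variables outside $J$ into classes $E_0,\ldots,E_{r-1}$ according to their values under $s_a$, with $x\in E_0$. For $0\le i<l$, add a row $n+i$ as follows. It copies row $a$ at the disjunctions and on $J$, and it gives the variables in $E_j$ the value
\[
n+((i+j)\bmod l).
\]
As $r\le l$, each new row has the type of $a$.

Condition \eqref{unif} concerns only choice points outside the scope of $\forall x$. There all old rows have the same entry, and the new rows copy it. So we have a table over $\M_{n+l}$, and every row satisfies the literals that it reaches.

Let $\dep(\vec z,y)$ be an atom reached by the new rows, and hence by $a$ and $b$. If all of $\vec z$ lies in $J$, then $y\in J$ as well, and the new rows add no value of $\vec zy$. Otherwise some variable of $\vec z$ takes new and pairwise distinct values in the new rows, so that no new row agrees with another row on $\vec z$. In both cases the atom remains true. Hence the table is winning.
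\end{proof}

\subsection{Exclusion atoms and atoms of smaller width}

\begin{defi}
An atom is \emph{$k$-narrow} if it is
\begin{itemize}
\item a dependence, conditional independence or inclusion atom of width at most $k$,
\item a pure independence atom of width at most $k+1$, or
\item an exclusion atom of any width.
\end{itemize}
\end{defi}

Put $N=n^k$. We first show that a narrow atom passes only $O(N)$ bits of information between two parts of a team. We then exhibit a property for which order $N\log n$ bits are needed. The second step follows the rectangle method for branching programs \cite{BRS,BJS}. The random separating sets in the first step are a standard device in communication complexity.

\begin{lem}\label{labels}
Let $\alpha$ be $k$-narrow. Consider the pairs $(Y,Z)$ of teams over $M$, with a fixed domain, such that $|Y\cup Z|\le N$ and $Y\cup Z$ satisfies $\alpha$. These pairs can be labelled with $2^{O(N)}$ labels so that, if $(Y,Z)$ and $(Y',Z')$ have the same label, then $Y\cup Z'$ satisfies $\alpha$. The implied constant depends only on $\alpha$ and $k$.
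\end{lem}

\begin{proof}
Write $X=Y\cup Z$, and let $\vec z$ list the distinct variables of $\alpha$. If $|\vec z|\le k$, use the label $Z(\vec z)$. If $\alpha$ is $\vec u\subseteq\vec v$, use $(Z(\vec u),Z(\vec v))$. There are at most $4^N$ labels, and replacing $Z$ by $Z'$ does not change the relations on which the truth of $\alpha$ depends.

Let $\alpha$ be $\vec u\ind\vec v$, of width $k+1$. Suppose first that each side has at most $k$ distinct variables. We again use the label $Z(\vec z)$. The relation $X(\vec z)$ is determined by $X(\vec u)$ and $X(\vec v)$, so there are at most $4^N$ possibilities for it. It has at most $N$ elements and contains $Z(\vec z)$, so there are at most $8^N$ labels. In the remaining case one side, say $\vec v$, contains all the variables. Then $\alpha$ says that $|X(\vec u)|\le1$, and the label $Z(\vec u)$ works. It takes polynomially many values.

Finally let $\alpha$ be $\vec u\mid\vec v$, of width $r$. Say that $R\subseteq M^r$ \emph{separates} $(A,B)$ if $A\subseteq R$ and $B\cap R=\emptyset$. There are at most $K=(n^r+1)^{2N}$ pairs of disjoint subsets of $M^r$ that have at most $N$ elements each. A uniformly random $R$ separates a given such pair with probability at least $4^{-N}$. By the union bound, some family of at most $\lceil4^N\ln K\rceil+1=2^{O(N)}$ sets contains a separator for every such pair. Label $(Y,Z)$ by a member of this family that separates $(X(\vec u),X(\vec v))$. A common label of $(Y,Z)$ and $(Y',Z')$ then separates the values of $\vec u$ and $\vec v$ in $Y\cup Z'$.
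\end{proof}

Let $\tau_k$ consist of a binary function symbol $+$, a unary function symbol $g$, and a $k$-ary function symbol $f$. Define $\Phi_k\in\E{k}$ as
\[
\exists h\,\forall x_1\ldots\forall x_k\ \ h(g(x_1),x_2,\ldots,x_k)=h(\vec x)+f(\vec x).
\]

\begin{thm}\label{narrowthm}
No sentence of $\F{\C}{k}$ all of whose dependency atoms are $k$-narrow is equivalent to $\Phi_k$. In particular, $\F{\,\mid\,}{k}<\E{k}$, and none of the widths in Lemma \ref{nf} and Theorems \ref{pure} and \ref{depthm} can be lowered.
\end{thm}

\begin{proof}
Suppose that $\phi$ is such a sentence. Let $r\ge2$ be at least the number of occurrences of $f$ in $\phi$. Put $\ell=2r^3$, and let $n=\ell m$ with $m$ large. For $F\colon\Z_n^k\to\Z_n$, let $\M_F$ be the group $(\Z_n,+)$ with $g(a)=a+m$ and with $f$ interpreted by $F$. Split $M^k$ into the \emph{blocks}
\[
B_i=\{\vec a:im\le a_1<(i+1)m\},\qquad0\le i<\ell,
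\]
each of size $N/\ell$. Every orbit of the map $\vec a\mapsto(a_1+m,a_2,\ldots,a_k)$ has exactly one point in each block. We have $\M_F\models\Phi_k$ if and only if $F$ sums to $0$ over every orbit. Call such an $F$ \emph{balanced}. There are $n^{N-N/\ell}$ balanced functions, and two of them that agree outside one block are equal.

\emph{Profiles.} For each balanced $F$ fix a winning table $T_F$ for $\phi$ over $\M_F$. Let $Q_F(\vec a)$ be the set of points at which $F$ is evaluated when all terms of $\phi$ are computed under the assignment of row $\vec a$. Then $|Q_F(\vec a)|\le r$. Changing $F$ outside $Q_F(\vec a)$ changes the truth value of no literal under this assignment.

Each set $Q_F(\vec a)$ meets at most $r$ blocks. By averaging, there are $i<j$ such that the number of rows $\vec a$ for which $Q_F(\vec a)$ meets both $B_i$ and $B_j$ is at most $N\binom r2/\binom\ell2\le Nr^2/\ell^2$. Choose such a pair, and put
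\[
P=\{\vec a:Q_F(\vec a)\cap B_i\ne\emptyset\},\qquad D=B_j\cap\bigcup_{\vec a\in P}Q_F(\vec a).
\]
Then $|D|\le Nr^3/\ell^2=N/(2\ell)$. For a dependency atom $\alpha$ of $\phi$, write $X_\alpha=Y_\alpha\cup Z_\alpha$, where $Y_\alpha$ comes from the rows in $P$ and $Z_\alpha$ from the other rows. The \emph{profile} of $F$ consists of
\begin{enumerate}
\item the indices $i,j$ and the sets $P,D$;
\item the entries of $T_F$ at all choice points $\delta$ with $|U(\delta)|<k$;
\item the label of $(Y_\alpha,Z_\alpha)$ from Lemma \ref{labels}, for each $\alpha$;
\item the values of $F$ on $D$ and outside $B_i\cup B_j$.
\end{enumerate}
Items 1 and 3 take $2^{O(N)}$ values. By \eqref{unif}, item 2 takes $n^{O(n^{k-1})}\le2^{O(N)}$ values. Given item 1, item 4 takes at most $n^{N-2N/\ell+N/(2\ell)}$ values. The number of profiles is therefore at most
\[
2^{O(N)}\,n^{-N/(2\ell)}\cdot n^{N-N/\ell}.
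\]
Since $\ell$ is fixed, for large $n$ there are two balanced functions $F\ne F'$ with the same profile.

\emph{Mixing two tables.} Let $H$ agree with $F$ on $B_i$ and with $F'$ elsewhere. Let $T$ take the rows in $P$ from $T_F$ and the other rows from $T_{F'}$. Condition \eqref{unif} is vacuous when $|U(\delta)|=k$, and otherwise it holds for $T$ by item 2. So $T$ is a table.

If $\vec a\in P$, then $Q_F(\vec a)\cap B_j\subseteq D$, so $H$ agrees with $F$ on $Q_F(\vec a)$ by item 4. If $\vec a\notin P$, then $Q_{F'}(\vec a)$ misses $B_i$, so $H$ agrees with $F'$ on $Q_{F'}(\vec a)$. Hence every row of $T$ satisfies in $\M_H$ the literals that it reaches. The dependency atoms hold by item 3. Thus $T$ is winning over $\M_H$, and $H$ is balanced.

Now $H$ agrees with $F'$ outside $B_i$, and with $F$ outside $B_j$. It follows that $F'=H=F$, a contradiction.
\end{proof}

\subsection{The classification}

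\begin{thm}\label{main}
Let $k\ge1$ and $\emptyset\ne\C\subseteq\{\dd,\bot,\bc,\subseteq,\mid\,\}$. Then
\[
\F{\C}{k}=\E{k}=\NT(n^k),
\]
except when $\C=\{\,\mid\,\}$, and when $\C=\{\dd\}$ and $k=1$. In these two cases $\F{\C}{k}<\E{k}$.
\end{thm}

\begin{proof}
The upper bound is Proposition \ref{upper}. If $\C$ contains $\subseteq$, equality follows from Lemma \ref{nf}. If it contains $\bot$ or $\bc$, it follows from Theorem \ref{pure}. The three remaining sets are covered by Theorems \ref{depthm}, \ref{even} and \ref{narrowthm}.
\end{proof}

\begin{cor}
Let $k\ge1$ and $\C\ne\emptyset$. Then $\F{\C}{k}<\F{\C}{(k+1)}$. If $\C\ne\{\,\mid\,\}$, the inequality is strict over every fixed vocabulary.
\end{cor}

\begin{proof}
For $\C\ne\{\,\mid\,\}$, Theorems \ref{cook} and \ref{main} give
\[\F{\C}{k}\le\E{k}<\E{(k+1)}=\F{\C}{(k+1)}.\]
For exclusion logic, $\Phi_k$ separates the two levels by Proposition \ref{exc} and Theorem \ref{narrowthm}.
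\end{proof}

\section{Infinite structures and the lax semantics}

In this section structures and teams may be infinite. Equivalent sentences must agree on all structures, finite or infinite.

\subsection{Infinite structures}

Theorem \ref{GOthm} was used in Lemma \ref{nf} and in Proposition \ref{upper}. For $k\ge2$ we replace both uses by direct translations. The first relies on the displacement technique of Tarjan and Yao \cite{TY}, combined with hashing as in Pagh \cite{P}.

\begin{lem}\label{arity}
If $k\ge2$, then $\E{k}=\ESO_f(k\text{\rm-ary},k\forall)$ over all structures.
\end{lem}

\begin{proof}
Let $f$ be a quantified $r$-ary symbol with $m$ occurrences, where $r>k$. In any model of the first-order part, $f$ is evaluated on a set $S\subseteq M^r$ with $|S|\le m|M|^k$. We construct one term $t(z_1,\ldots,z_r)$, in new symbols of arity at most $k$, with the following property. For every $M$ and every such $S$, each function $S\to M$ agrees with $t$ under some interpretation of the new symbols. Replacing $f$ by $t$ and quantifying the new symbols then gives an equivalent sentence. We do this for each such $f$ in turn.

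For infinite $M$ the term $t_\infty=F(p(z_1,p(z_2,\ldots,p(z_{r-1},z_r)\ldots)))$ works, with $p$ injective. It is enough to find a term $t_0$ for all finite $M$. We can then take $t=q(t_\infty,t_0)$ and interpret $q$ as a projection.

So let $M=\Z_n$. Fix $c$ with $2^c\ge4m$, and regard the group $G=\Z_2^c\times\Z_n^k$ as a subset of $M^{c+k}$. Then $|S|\le|G|/4$. Choose functions $A_i,A'_i\colon M\to G$ uniformly and independently at random, and put
\[
h(\vec z)=\sum_{i=1}^rA_i(z_i),\qquad h'(\vec z)=\sum_{i=1}^rA'_i(z_i),\qquad S_g=S\cap h^{-1}(g).
\]
Two distinct tuples collide under $h$ with probability $1/|G|$, and under both $h$ and $h'$ with probability $1/|G|^2$. Thus $\sum_g|S_g|^2$ has expectation at most $|S|+|S|^2/|G|\le5|G|/16$. Also $(h,h')$ fails to be injective on $S$ with probability at most $1/16$. By Markov's inequality we can fix a choice for which $\sum_g|S_g|^2<|G|$ and $h'$ is injective on each $S_g$.

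We next choose $D\colon G\to G$ so that $H(\vec z)=h'(\vec z)+D(h(\vec z))$ is injective on $S$. Treat the sets $S_g$ in order of nonincreasing size. When $S_g$ is treated, the number of values of $D(g)$ that cause a collision with an earlier set is at most
\[
|S_g|\sum_{g'\text{ earlier}}|S_{g'}|\le\sum_{g'}|S_{g'}|^2<|G|.
\]
So a suitable value exists. Every function $S\to M$ is now the restriction of $F\circ H$ for some $F\colon G\to M$.

It remains to write $F\circ H$ as a term that does not depend on $n$. The $A_i$ and $A'_i$ are tuples of unary functions, and addition in $G$ is computed coordinatewise by binary functions. Any function $G\to M$, in particular $F$ and each coordinate of $D$, has the form
\[
(\vec b,\vec a)\mapsto\sum_{\vec\varepsilon\in\{0,1\}^c}I_{\varepsilon_1}(b_1)\cdots I_{\varepsilon_c}(b_c)\,F_{\vec\varepsilon}(\vec a).
\]
Here sums and products are those of $\Z_n$, the functions $I_0,I_1$ are the indicators of $0$ and $1$, and the $F_{\vec\varepsilon}$ are $k$-ary. This gives $t_0$.
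\end{proof}

The second translation packs the products asserted by an independence atom into $O(n^k)$ cells. The packing is a variant of the shelf algorithm analysed in \cite{CGJT}.

\begin{lem}\label{direct}
If $k\ge2$, then $\F{\C}{k}\le\E{k}$ over all structures.
\end{lem}

\begin{proof}
Lemma \ref{table} does not use finiteness, so it suffices to express the existence of a winning table. Quantify two distinct constants $0,1$, and use them to code relations and choices of disjuncts by functions. For each choice point $\delta$, quantify a function of the variables $x_i$ with $i\in U(\delta)$. Each variable of the sentence is then a term in $\vec x$, and a quantifier-free formula says that row $\vec x$ reaches $\alpha$.

A conjunction of sentences with $k$ universal quantifiers can be written with $k$ universal quantifiers. So we may treat the literals and atoms $\alpha$ separately. We require of every row reaching $\alpha$:
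\begin{itemize}
\item for a literal, that it holds;
\item for $\dep(\vec u,v)$, that $v=g(\vec u)$, where $g$ is a new quantified function;
\item for $\vec u\mid\vec v$, that $R(\vec u)\wedge\neg R(\vec v)$, where $R$ is a new quantified relation;
\item for $\vec u\subseteq\vec v$, that its value of $\vec u$ is the value of $\vec v$ in some row reaching $\alpha$, which is named by Skolem functions.
\end{itemize}

By \cite[Section 4.1]{HK}, the atom $\vec yv\ind_{\vec u}\vec z$ is equivalent to $\vec y\ind_{\vec uv}\vec z\wedge v\ind_{\vec u}\vec z$. Independence is symmetric, and it is trivially true if one side is empty. It therefore remains to express that $X=X_\alpha$ satisfies $y\ind_{\vec u}z$ for single variables $y,z$.

Let $B=\{0,1\}^2\times M^{k-2}$ and $L=\{0,1\}\times M$. We quantify relations $R_1,R_2$ and (tuples of) functions ${\rm page},{\rm shelf},I,J,{\rm Sh},{\rm Cl},Y,Z$, and impose two conditions.
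\begin{enumerate}[(A)]
\item For every row reaching $\alpha$, let $(c,p,q)$ be its value of $(\vec u,y,z)$, and put $b={\rm page}(c)$, $i=I(c,p)$, $j=J(c,q)$. Then $(b,i,j)\in B\times L\times L$, both $R_1(c,p)$ and $R_2(c,q)$ hold, and
\[
{\rm Sh}(b,i)={\rm shelf}(c),\quad{\rm Cl}({\rm shelf}(c),j)=c,\quad Y(c,i)=p,\quad Z(c,j)=q.
\]
\item For every $(b,i,j)\in B\times L\times L$, put $c={\rm Cl}({\rm Sh}(b,i),j)$, $p=Y(c,i)$, $q=Z(c,j)$. If $R_1(c,p)$ and $R_2(c,q)$ hold, then $(c,p,q)$ is the value of $(\vec u,y,z)$ in some row reaching $\alpha$.
\end{enumerate}
Condition (A) has $k$ universal quantifiers. Condition (B) is a conjunction of $16$ statements with $k$ universal quantifiers, once the required row is named by Skolem functions.

Assume (A) and (B), and let $(c,p,q_0)$ and $(c,p_0,q)$ belong to $X(\vec uyz)$. Apply (A) to both. It follows that $R_1(c,p)$ and $R_2(c,q)$ hold, and that (B) decodes the triple $({\rm page}(c),I(c,p),J(c,q))$ as $(c,p,q)$. Hence $(c,p,q)\in X(\vec uyz)$, and the atom holds.

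Conversely, assume that the atom holds. Then $X(\vec uyz)$ is the union of sets $\{c\}\times Y_c\times Z_c$, where $c\in X(\vec u)$. Put $R_1=X(\vec uy)$ and $R_2=X(\vec uz)$. Now (B) is true for any choice of the functions.

For (A), we partition $X(\vec u)$ into \emph{shelves} and assign each shelf to a \emph{page} in $B$. The \emph{length} of a shelf is the sum of the $|Z_c|$ over its members, and its \emph{height} is the supremum of the $|Y_c|$. Suppose that each shelf has length at most $|L|$, and that the heights on each page sum to at most $|L|$. Name each shelf by one of its members. Within a shelf, let the maps $J(c,\cdot)$ embed the sets $Z_c$ in disjoint parts of $L$. Within a page, give the shelves disjoint parts of $L$ according to their heights, and let $I(c,\cdot)$ embed $Y_c$ in the part given to the shelf of $c$. The decoding functions ${\rm Sh},{\rm Cl},Y,Z$ required in (A) then exist.

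If $M$ is infinite, one shelf on one page will do. If $|M|=n$, then $|Y_c|,|Z_c|\le n$ and $\sum_c|Y_c||Z_c|\le|X|\le n^k$. List the $c$ by nonincreasing $|Y_c|$ and fill the shelves in this order, closing a shelf as soon as its length is at least $n$. All lengths are below $2n=|L|$. The height of any shelf after the first is at most $\frac1n\sum|Y_c||Z_c|$, with the sum taken over the preceding shelf. The total height is thus at most $n+n^{k-1}\le2n^{k-1}$. Fill the pages in the same way, closing a page as soon as its total height is at least $n$. Each page has total height below $2n$, and at most $2n^{k-2}+1\le|B|$ pages are used.
\end{proof}

\begin{thm}\label{infinite}
Let $k\ge2$, and let $\C$ be nonempty and different from $\{\,\mid\,\}$. Then $\F{\C}{k}=\E{k}$ over all structures. In contrast, $\F{\bot}{1}\not\le\E{1}$ over all structures.
\end{thm}

\begin{proof}
Lemma \ref{direct} gives the upper bound, and Lemma \ref{arity} extends Lemma \ref{nf} to all structures. The simulations used finiteness in two places. The graph in Lemma \ref{puresim} is still $3$-colourable, by compactness. In the first case of Lemma \ref{shift}, for infinite $M$ we let $\pi$ be an involution without fixed points, and let $\lambda$ colour the two points of each orbit differently. This proves the first claim.

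For the second claim consider
\[
\forall x\exists y\exists z\exists u\exists u'\,(ux\subseteq xy\wedge u'x\subseteq xz\wedge y\ind z\wedge E(y,z)).
\]
By Lemma \ref{puresim} this sentence has an equivalent in $\F{\bot}{1}$. The lookups can be satisfied exactly when $y$ and $z$ take all values. So an infinite structure satisfies the sentence if and only if $E=M^2$.

Suppose that it is equivalent to $\exists\vec f\,\forall x\,\psi$. Take an uncountable model of $\forall x\,\psi$ and a countable substructure of it. Glue two copies of the model along the substructure. On tuples not contained in one copy, define the functions arbitrarily and let $E$ be false. Both copies are substructures of the result, so $\forall x\,\psi$ holds in it. But $E$ is not the full relation, a contradiction.
\end{proof}

\subsection{The lax semantics}

In \cite{GHK} universal quantifiers are simulated by independent existential ones. Forcing these to take all values costs either a second universal quantifier or inclusion atoms. One more pure independence atom has the same effect.

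\begin{thm}\label{lax}
Under the lax semantics, $\F{\bot}{1}=\ESO$.
\end{thm}

\begin{proof}
We have $\FO(\bot)=\ESO$ \cite{GV,GaV}, and every sentence of $\FO(\bot)$ has an equivalent prenex sentence in $\FO(\bot)$ \cite{GHK}. Take such a sentence, with distinct quantified variables. We may assume that it has a universal quantifier; let $\forall x$ be the first one. Working from the inside out, replace each later subformula $\forall v\,\psi$ by
\[
\exists v\,\Big(\vec z\ind v\ \wedge\ \exists e\exists e'\big(x\ind ee'\wedge(e=e'\leftrightarrow x=v)\big)\ \wedge\ \psi\Big),
\]
where $\vec z$ lists the variables before $v$ in the prefix, and $e,e'$ are new. It suffices to compare the two formulas on teams $X$ with domain $\vec z$ and $X(x)=M$, since only such teams arise.

The team $X[M/v]$ satisfies the first two conjuncts. For the second, fix distinct $0,1\in M$, and give $ee'$ the value $00$ when $x=v$ and the value $01$ otherwise.

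Conversely, suppose that an extension $Y$ of $X$ by values of $v$ satisfies the first two conjuncts. Since $Y(x)=M$ and $\vec z\ind v$ holds, some assignment has $x=v$. So some value of $ee'$ has equal coordinates. By $x\ind ee'$, this value occurs with every value $a$ of $x$, and in that assignment $v=a$. Thus $Y(v)=M$, and $\vec z\ind v$ gives $Y=X[M/v]$. Hence the two formulas agree on $X$.
\end{proof}

\section{Conclusion}

For every combination of dependence, independence, inclusion and exclusion atoms, and every $k$, we have decided whether $k$ universal quantifiers capture $\NT(n^k)$ under the strict semantics. The separation in Theorem \ref{narrowthm} uses a $k$-ary function in the input. We do not know whether it also holds over a fixed vocabulary for all $k$, for instance over graphs.

\begin{thebibliography}{99}
\bibitem{BJS} P. Beame, T. S. Jayram and M. Saks. Time--space tradeoffs for branching programs. \emph{J. Comput. Syst. Sci.} 63:542--572, 2001.
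\bibitem{BRS} A. Borodin, A. Razborov and R. Smolensky. On lower bounds for read-$k$-times branching programs. \emph{Comput. Complexity} 3:1--18, 1993.
\bibitem{CGJT} E. G. Coffman, M. R. Garey, D. S. Johnson and R. E. Tarjan. Performance bounds for level-oriented two-dimensional packing algorithms. \emph{SIAM J. Comput.} 9:808--826, 1980.
\bibitem{C} S. A. Cook. A hierarchy for nondeterministic time complexity. \emph{J. Comput. Syst. Sci.} 7:343--353, 1973.
\bibitem{DK} A. Durand and J. Kontinen. Hierarchies in dependence logic. \emph{ACM Trans. Comput. Log.} 13(4), 2012. arXiv:1105.3324.
\bibitem{G} P. Galliani. Inclusion and exclusion dependencies in team semantics: on some logics of imperfect information. \emph{Ann. Pure Appl. Logic} 163:68--84, 2012.
\bibitem{GHK} P. Galliani, M. Hannula and J. Kontinen. Hierarchies in independence logic. In \emph{CSL 2013}. arXiv:1304.4391.
\bibitem{GaV} P. Galliani and J. V\"a\"an\"anen. On dependence logic. In \emph{Johan van Benthem on Logic and Information Dynamics}, pages 101--119. Springer, 2014.
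\bibitem{GV} E. Gr\"adel and J. V\"a\"an\"anen. Dependence and independence. \emph{Studia Logica} 101:399--410, 2013.
\bibitem{GO} E. Grandjean and F. Olive. Graph properties checkable in linear time in the number of vertices. \emph{J. Comput. Syst. Sci.} 68:546--597, 2004.
\bibitem{H} M. Hannula. Hierarchies in inclusion logic with lax semantics. arXiv:1401.3235, 2014.
\bibitem{HK} M. Hannula and J. Kontinen. Hierarchies in independence and inclusion logic with strict semantics. arXiv:1401.3232, 2014.
\bibitem{P} R. Pagh. Hash and displace: efficient evaluation of minimal perfect hash functions. In \emph{WADS 1999}, LNCS 1663, pages 49--54.
\bibitem{R} R. R\"onnholm. The expressive power of $k$-ary exclusion logic. arXiv:1605.01686, 2016.
\bibitem{TY} R. E. Tarjan and A. C. Yao. Storing a sparse table. \emph{Commun. ACM} 22:606--611, 1979.
\bibitem{V} J. V\"a\"an\"anen. \emph{Dependence Logic}. Cambridge University Press, 2007.
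\end{thebibliography}
\end{document}
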